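\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[A short proof of the CLT for full discretization]{A short proof of the central limit theorem for full discretization of parabolic SPDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Dang, Hong and Zhou proved a central limit theorem for the time-averaging estimator of a full discretization of a dissipative parabolic stochastic partial differential equation, on the scale of the temporal strong error. We give a short and self-contained proof, which rests on two facts. First, a comparison of three trajectories shows that the solution of the ordinary Poisson equation has a Lipschitz gradient with respect to a negative Sobolev norm. Second, over one time step the exact noise has the law of the numerical noise plus an independent centered Gaussian variable. First-order Taylor expansions then reduce the estimator to a sum of conditionally Gaussian variables. The proof uses two derivatives of the data instead of four, and it needs neither nondegeneracy of the noise nor moments of the initial datum.
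\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the central limit theorem (CLT) for time averages of a full discretization of the parabolic stochastic partial differential equation (SPDE)
\begin{align}\label{spde}
\dd X(t)=AX(t)\dd t+F(X(t))\dd t+\dd W(t),\quad X(0)=X_0.
\end{align}
The state space is $H:=L^2((0,1);\mathbb R)$, the operator $A$ is the Dirichlet Laplacian, and $W$ is a $Q$-Wiener process whose spatial regularity is measured by a parameter $\beta\in(0,1]$. Under a dissipation condition on $F$ there is a unique invariant measure $\pi$. For regular $h$, the variable $T^{-\frac12}\int_0^T[h(X(t))-\pi(h)]\dd t$ is then asymptotically normal; see \cite{KW} and \cite[Section 2.4]{CDHZ}. Its limiting variance is $\pi(\|Q^{\frac12}D\phi\|^2)$, where $\phi$ solves the Poisson equation with source $h-\pi(h)$.

Let $\{X^N_k\}_{k\ge0}$ be the approximation of \eqref{spde} by the spectral Galerkin method with $N$ modes and the exponential integrator with step size $\tau$. Put
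\[
\Pi^N_\tau(h):=\frac1m\sum_{k=0}^{m-1}h(X^N_k),\qquad m:=\lfloor\tau^{-1-\beta}\rfloor .
\]
Chen, Dang, Hong and Zhou \cite[Theorem 3.1]{CDHZ} proved that
\begin{align}\label{clt}
\tau^{-\frac\beta2}\big[\Pi^N_\tau(h)-\pi(h)\big]\overset{d}{\longrightarrow}\mathcal N\big(0,\pi(\|Q^{\frac12}D\phi\|^2)\big)\quad\text{as }\tau\to0,
\end{align}
for $h\in\mathcal C^4_b$ and $N=\lfloor\tau^{-\alpha}\rfloor$ with $\alpha\in(\frac14,\frac12)$. The strong error bound $\tau^{\frac\beta2}+N^{-\beta}$ is not negligible on this scale, so it does not transfer the CLT from the exact solution to the scheme. The proof in \cite{CDHZ} works with three Poisson-type equations and estimates derivatives up to order four by the Bismut--Elworthy--Li formula. It also uses exponential moments, the invariant measures of the discretizations, and their strong convergence uniformly in time. This suggests three questions.
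\begin{itemize}
\item[(i)] Is the ordinary Poisson equation enough to prove \eqref{clt}?
\item[(ii)] Can the bias be controlled without a long-time convergence theorem for the scheme?
\item[(iii)] Are four derivatives and a nondegenerate noise needed?
\end{itemize}

In finite dimensions, the Poisson equation is a standard tool for numerical time averages. Error bounds are derived from it in \cite{MST}, and CLTs for Euler-type schemes are proved in \cite{Jin,LTX,PP}. For SPDEs it is used in \cite{BK} to estimate the bias. To our knowledge, the only other route to limits of the form \eqref{clt} is the general criterion of Chen, Dang, Hong and Song \cite{CDHS}, which is based on the mixing properties of the numerical chain. They apply it to \eqref{spde} with $N$ of order $\tau^{-\frac12}$. Combined with the strong error bound, it gives the scales $\tau^\lambda$ with $\lambda<\frac\beta2$. For test functions with two bounded derivatives it reaches all $\lambda<\beta$, and hence also longer time intervals than we consider. For this, however, it takes as input the uniform-in-time weak error estimate of \cite{CGW}, whose proof is a separate analysis based on the Kolmogorov equation.

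We prove \eqref{clt} directly, answering (i) and (ii) with yes and (iii) with no. The function $h$ only needs a bounded Lipschitz gradient, every $\alpha>\frac14$ is allowed, the noise may be degenerate, and the initial datum is arbitrary; see Theorem \ref{main}. No result of the papers above is used. Apart from textbook facts of probability and convexity, we quote only the well-posedness of \eqref{spde}.

The proof has two ingredients. The first is the bound
\[
|\phi(x+l)-\phi(x)-\langle D\phi(x),l\rangle|\le C\|(-A)^{-\frac12}l\|^2,
\]
with $C$ independent of $x$. We obtain it pathwise, by comparing the solution started at $x$ with the midpoint of the solutions started at $x\pm l$. In the norm on the right the noise has finite trace, so no higher derivative is needed. The second ingredient is that both discretizations only \emph{remove} variance from the noise of one step. The removed part can therefore be realized as an independent centered variable, and its first-order contribution has mean zero. These two facts give a one-step weak error estimate for the single function $\phi$, and a telescoping sum then yields the CLT.

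Several of the devices are known. The martingale decomposition goes back to Gordin and Lif\v{s}ic \cite{GL}, and its use for numerical schemes follows \cite{CDHZ,LTX,MST}. Proving $\mathcal C^{1,1}$ regularity through semiconcavity and semiconvexity is classical in Hilbert spaces \cite{LL}. De Feo, \'Swi\k{e}ch and Wessels \cite{FSW} do this for finite-horizon value functions by comparing trajectories, also in a negative norm. Br\'ehier, Hairer and Stuart \cite{BHS} treat the solution as a function of the stochastic convolution, and cancel the first-order Galerkin error by the independence of the discarded modes. We use this cancellation over a single step, where it covers the time discretization of the noise as well.

Section \ref{pre} contains the assumptions and the basic properties of the scheme and of the Poisson equation. In Section \ref{mainresult} we state the theorem and reduce it to three propositions. The regularity of $\phi$ is proved in Section \ref{secpoisson}, and the propositions in Section \ref{secprop}. The appendix supplies the elementary a priori bounds.

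\section{Preliminaries}\label{pre}
This section fixes the setting and collects the properties needed later. The letter $C$ denotes a constant that may depend on $F$, $Q$, $h$ and the fixed exponents, but not on $\tau$, $N$, the time or the point of $H$.

\subsection{Settings}
Let $\{e_j\}_{j\ge1}$ be the sine basis of $H$, so that $-Ae_j=\lambda_je_j$ with $\lambda_j=j^2\lambda_1$ and $\lambda_1>1$. The norms $\|x\|_s:=\|(-A)^{\frac s2}x\|$ increase with $s\in\mathbb R$. Let $S(t):=e^{tA}$, and let $P^N$ be the orthogonal projection onto $H_N:=\mathrm{span}\{e_1,\dots,e_N\}$. For $\nu\in[0,1]$, $t>0$ and $0\le s\le\tau$, one checks on each $e_j$ that
\begin{gather}
\|(-A)^\nu S(t)\|_{\mathcal L(H)}\le Ct^{-\nu}e^{-\frac{\lambda_1}{2}t},\qquad
\int_0^\infty\|S(r)x\|^2\dd r=\tfrac12\|x\|_{-1}^2,\label{sg1}\\
\|(-A)^{-\nu}(S(s)-S(\tau)P^N)\|_{\mathcal L(H)}\le\delta^\nu,\qquad\text{where }\delta:=\tau+N^{-2}.\label{sg2}
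\end{gather}
We write $(S*g)(t):=\int_0^tS(t-s)g(s)\dd s$ and $L^p:=L^p((0,\infty);H)$. By $\mathcal C^{1,1}$ we mean the class of Fr\'echet differentiable functions $h:H\to\mathbb R$ whose gradient is bounded and Lipschitz.

\begin{assumption}\label{assF}
The map $F:H\to H$ is Lipschitz with constant $L_F>0$, and for some $K<\lambda_1$,
\[
\langle x-y,F(x)-F(y)\rangle\le K\|x-y\|^2,\quad x,y\in H.
\]
Moreover, there are $\sigma\in[0,1)$ and operators $DF(x)\in\mathcal L(H)$ such that
\begin{align}\label{taylorF}
\|F(x+l)-F(x)-DF(x)l\|_{-2\sigma}\le C\|l\|^2,\quad x,l\in H.
\end{align}
\end{assumption}

\begin{assumption}\label{assQ}
The process $W$ is a generalized $Q$-Wiener process with respect to a filtration $\{\mathcal F_t\}_{t\ge0}$. The operator $Q\in\mathcal L(H)$ satisfies $Qe_j=q_je_j$ with $q_j\ge0$, and
\[
\sum_{j\ge1}q_j\lambda_j^{\beta-1}<\infty\quad\text{for some }\beta\in(0,1].
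\]
\end{assumption}

The initial datum $X_0$ is any $\mathcal F_0$-measurable $H$-valued random variable.

\begin{remark}\label{compare}
The hypotheses of \cite[Theorem 3.1]{CDHZ} imply ours. The bound on $DF$ in their Assumption 1 makes $F$ Lipschitz. The bound on $(-A)^{-\sigma}D^2F$ in their Assumption 4 gives \eqref{taylorF} by Taylor's formula. Their $Q$ commutes with $A$, whose eigenvalues are simple, so $Q$ is diagonal. The series above is the squared Hilbert--Schmidt norm of $(-A)^{\frac{\beta-1}2}Q^{\frac12}$. Finally, $\mathcal C^4_b\subset\mathcal C^{1,1}$.
\end{remark}

We may assume $K\ge0$. Put $c:=\frac12(\lambda_1-K)$ and $\tau_0:=\min\{\frac12,2cL_F^{-2}\}$. Dissipativity is used only through the following inequality, valid for $0<s\le\tau_0$:
\begin{align}\label{contract}
\big\|S(s)\big[x-y+s(F(x)-F(y))\big]\big\|
&\le e^{-\lambda_1s}(1+2Ks+L_F^2s^2)^{\frac12}\|x-y\|\notag\\
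&\le e^{-cs}\|x-y\|.
\end{align}

We recall the standard well-posedness theory \cite[Chapters 5, 7 and 9]{DPZ}. The stochastic convolution $O(t):=\int_0^tS(t-s)\dd W(s)$ has continuous paths in $H$. For each $x\in H$ the equation
\begin{align}\label{mild}
X(\cdot,x)=S(\cdot)x+O+S*F(X(\cdot,x))
\end{align}
has a unique continuous solution, and these solutions form a Markov family. The coordinates of $O(t)$ are independent centered Gaussian variables with variances $q_j\int_0^te^{-2\lambda_js}\dd s$. Hence
\begin{align}\label{Obound}
\E\|O(t)\|^2\le\sum_{j\ge1}q_j\lambda_j^{-1}\min\{1,\lambda_jt\}\le C\min\{1,t^\beta\}.
\end{align}
The next proposition is also standard. A proof is included in the appendix.

\begin{prop}\label{propexact}
Under Assumptions \ref{assF} and \ref{assQ}, $\sup_{t\ge0}\E\|X(t,x)\|\le C(1+\|x\|)$. There is a unique invariant measure $\pi$, it has a finite first moment, and for Lipschitz $h$,
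\[
|\E h(X(t,x))-\pi(h)|\le Ce^{-ct}(1+\|x\|).
\]
\end{prop}

\subsection{Full discretization}
From now on, $\tau\le\tau_0$ and $N=\lfloor\tau^{-\alpha}\rfloor$ with a fixed $\alpha>\frac14$. Condition \eqref{taylorF} is preserved when $\sigma$ increases, so we fix $\sigma<1$ with $\sigma\min\{1,2\alpha\}>\frac12$. Since $\delta\le C\tau^{\min\{1,2\alpha\}}$ and $\beta\le1$, we have
\begin{align}\label{small}
\delta^\beta+\delta^\sigma=o(\tau^{\frac\beta2})\quad\text{as }\tau\to0.
\end{align}
This is the only use of the coupling between $\tau$ and $N$.

Let $t_k:=k\tau$. The full discretization of \cite{CDHZ} is given by $X^N_0=P^NX_0$ and
\begin{align}\label{scheme}
X^N_{k+1}=a(X^N_k)+\zeta_k,
\end{align}
where
\[
a(x):=S(\tau)P^N\big(x+\tau F(x)\big),\qquad \zeta_k:=S(\tau)P^N\big(W(t_{k+1})-W(t_k)\big).
\]
By \eqref{contract},
\begin{align}\label{acontract}
\|a(x)-a(y)\|\le e^{-c\tau}\|x-y\|.
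\end{align}
Only the following first moment bounds are needed. They are proved in the appendix.

\begin{prop}\label{propfull}
Under Assumptions \ref{assF} and \ref{assQ}, if $X_0=0$, then
\[
\sup_{k\ge0}\E\|X^N_k\|\le C,\qquad \sup_{k\ge0}\E\|(\Id-S(\tau))X^N_k\|=o(\tau^{\frac\beta2})\quad\text{as }\tau\to0.
\]
\end{prop}

\subsection{Poisson equation}
For $h\in\mathcal C^{1,1}$ define, as in \cite{CDHZ},
\begin{align}\label{phi}
\phi(x):=-\int_0^\infty\big[\E h(X(t,x))-\pi(h)\big]\dd t.
\end{align}
The integral converges by Proposition \ref{propexact}. The Markov property and Fubini's theorem give
\begin{align}\label{poisson}
\E\phi(X(\tau,x))-\phi(x)=\int_0^\tau\big[\E h(X(s,x))-\pi(h)\big]\dd s.
\end{align}
We use the Poisson equation only in this integrated form, so neither the generator nor It\^o's formula appears. The following lemma is proved in Section \ref{secpoisson}.

\begin{lemma}\label{lemphi}
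Under Assumptions \ref{assF} and \ref{assQ}, for $h\in\mathcal C^{1,1}$ the function $\phi$ is Fr\'echet differentiable, and for all $x,l\in H$,
\begin{gather}
|\phi(x+l)-\phi(x)|\le C\|l\|_{-2\sigma},\qquad\|D\phi(x)\|_{2\sigma}\le C,\label{phi1}\\
|\phi(x+l)-\phi(x)-\langle D\phi(x),l\rangle|\le C\|l\|_{-1}^2,\label{phi2}\\
\|D\phi(x+l)-D\phi(x)\|\le C\|l\|_{-1}.\label{phi3}
\end{gather}
\end{lemma}

\section{Main result and idea of its proof}\label{mainresult}
We now state the theorem, and then split the normalized estimator into a martingale and a remainder.

\subsection{Central limit theorem of full discretization}
By Remark \ref{compare}, the following result contains \cite[Theorem 3.1]{CDHZ}.

\begin{thm}\label{main}
Suppose that Assumptions \ref{assF} and \ref{assQ} are satisfied. Let $N=\lfloor\tau^{-\alpha}\rfloor$ with $\alpha>\frac14$, and let $m=\lfloor\tau^{-1-\beta}\rfloor$. For every $h\in\mathcal C^{1,1}$ and every initial datum $X_0$,
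\[
\tau^{-\frac\beta2}\big[\Pi^N_\tau(h)-\pi(h)\big]\overset{d}{\longrightarrow}\mathcal N(0,\pi(f))\quad\text{as }\tau\to0,
\]
where $f:=\|Q^{\frac12}D\phi(\cdot)\|^2$ and $\phi$ is given by \eqref{phi}.
\end{thm}

\subsection{Idea of the proof}
Let $T:=m\tau$, so that $\tau^\beta T\to1$. The function
\begin{align}\label{defR}
R(x):=\tau\big[h(x)-\pi(h)\big]+\phi(x)-\E\phi(a(x)+\zeta_0)
\end{align}
measures how far $\phi$ is from solving the Poisson equation of the chain \eqref{scheme}. Put
\[
Z_k:=\langle D\phi(a(X^N_k)),\zeta_k\rangle,\qquad\rho_k:=\phi(X^N_{k+1})-\phi(a(X^N_k))-Z_k,
\]
and $\bar\rho_k:=\rho_k-\E[\rho_k|\mathcal F_{t_k}]$. Since $\zeta_k$ is centered, independent of $\mathcal F_{t_k}$ and distributed as $\zeta_0$,
\begin{align*}
\tau\big[h(X^N_k)-\pi(h)\big]&=R(X^N_k)+\E[\phi(X^N_{k+1})|\mathcal F_{t_k}]-\phi(X^N_k)\\
&=R(X^N_k)+\phi(X^N_{k+1})-\phi(X^N_k)-Z_k-\bar\rho_k.
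\end{align*}
We sum over $k<m$ and divide by $\sqrt T$ to obtain
\begin{align}\label{decompose}
\sqrt T\big[\Pi^N_\tau(h)-\pi(h)\big]=\mathcal M_\tau+\mathcal R_\tau,
\end{align}
where
\[
\mathcal M_\tau:=-\frac1{\sqrt T}\sum_{k=0}^{m-1}Z_k,\qquad
\mathcal R_\tau:=\frac1{\sqrt T}\Big[\phi(X^N_m)-\phi(X^N_0)-\sum_{k=0}^{m-1}\bar\rho_k+\sum_{k=0}^{m-1}R(X^N_k)\Big].
\]
The following three propositions are proved in Section \ref{secprop}, under the hypotheses of Theorem \ref{main}. The first one is the only comparison between the scheme and the equation.

\begin{prop}\label{proplocal}
For $x\in H_N$ we have $|R(x)|\le C\tau\eta(x)$, where
\[
\eta(x):=\delta^\beta+\delta^\sigma(1+\|x\|)+\|(\Id-S(\tau))x\|.
\]
\end{prop}

\begin{prop}\label{proprem}
If $X_0=0$, then $\E|\mathcal R_\tau|\to0$ as $\tau\to0$.
\end{prop}

\begin{prop}\label{propmart}
If $X_0=0$, then $\mathcal M_\tau\overset{d}{\longrightarrow}\mathcal N(0,\pi(f))$ as $\tau\to0$.
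\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
For $X_0=0$, the claim follows from \eqref{decompose}, Propositions \ref{proprem} and \ref{propmart}, and $\tau^\beta T\to1$. Now replace the initial datum $0$ by $X_0$ and keep the same noise. By \eqref{acontract}, this moves $X^N_k$ by at most $e^{-ct_k}\|X_0\|$. It therefore changes $\sqrt T\,\Pi^N_\tau(h)$ by at most $C\|X_0\|/\sqrt T$, which tends to zero almost surely.
\end{proof}

Multiplying by $\tau^{\frac\beta2}$, we recover the weak law of large numbers of \cite{CDHZ}.

\begin{coro}
In the setting of Theorem \ref{main}, $\Pi^N_\tau(h)\to\pi(h)$ in probability as $\tau\to0$.
\end{coro}

\section{Proofs of properties of the Poisson equation}\label{secpoisson}
Lemma \ref{lemphi} follows from one deterministic stability estimate, which we prove first.

\begin{lemma}\label{lemstab}
Let $u,\tilde u,w,\tilde w:[0,\infty)\to H$ be continuous, with $u=w+S*F(u)$ and $\tilde u=\tilde w+S*F(\tilde u)$. Put $v:=w-\tilde w$. Then
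\begin{align}\label{stab}
\|u(t)-\tilde u(t)\|\le\|v(t)\|+L_F\int_0^te^{-c(t-r)}\|v(r)\|\dd r,\quad t\ge0.
\end{align}
In particular, $\|u-\tilde u\|_{L^p}\le(1+L_F/c)\|v\|_{L^p}$ for $p=1,2$.
\end{lemma}

\begin{proof}
Let $g:=F(u)-F(\tilde u)$ and $z:=u-(\tilde u+v)=S*g$. Since $g$ is continuous,
\[
z(t+s)=S(s)\big[z(t)+sg(t)\big]+o(s)\quad\text{as }s\downarrow0.
\]
Write $g=[F(u)-F(\tilde u+v)]+[F(\tilde u+v)-F(\tilde u)]$, and apply \eqref{contract} to the points $u(t)$ and $\tilde u(t)+v(t)$. This gives
\[
\|z(t+s)\|\le e^{-cs}\|z(t)\|+sL_F\|v(t)\|+o(s).
\]
Thus the continuous function $e^{ct}\|z(t)\|-L_F\int_0^te^{cr}\|v(r)\|\dd r$ has a nonpositive upper right derivative everywhere, so it is nonincreasing. It vanishes at $t=0$, which proves \eqref{stab}. The last assertion is Young's convolution inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemphi}]
\textit{Step 1: first differences.}
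Let $X^0:=X(\cdot,x)$ and $X^\pm:=X(\cdot,x\pm l)$, all driven by the same noise. By \eqref{mild}, Lemma \ref{lemstab} and \eqref{sg1}, almost surely
\begin{align}\label{first}
\|X^+-X^0\|_{L^1}\le C\|l\|_{-2\sigma},\qquad\|X^+-X^-\|_{L^2}\le C\|l\|_{-1}.
\end{align}
The first bound uses $\sigma<1$. Since $h$ is Lipschitz, it gives the first inequality in \eqref{phi1}.

\textit{Step 2: second differences.}
Put $\bar X:=\frac12(X^++X^-)$ and $Y:=\frac12(X^+-X^-)$. Averaging the equations for $X^+$ and $X^-$, we get
\[
\bar X=S(\cdot)x+O+S*r+S*F(\bar X),\qquad r:=\tfrac12\big[F(\bar X+Y)+F(\bar X-Y)\big]-F(\bar X).
\]
The linear terms in $r$ cancel, so $\|r(t)\|_{-2\sigma}\le C\|Y(t)\|^2$ by \eqref{taylorF}. Lemma \ref{lemstab} with $v=S*r$, together with \eqref{sg1}, yields
\[
\|\bar X-X^0\|_{L^1}\le C\|S*r\|_{L^1}\le C\int_0^\infty\|r(t)\|_{-2\sigma}\dd t\le C\|Y\|_{L^2}^2.
\]
Since $h\in\mathcal C^{1,1}$, at every time we also have
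\[
|h(X^+)+h(X^-)-2h(X^0)|\le C\|Y\|^2+C\|\bar X-X^0\|.
\]
Integrate over time, take expectations and use \eqref{first}. We find a constant $\kappa$ such that
\begin{align}\label{second}
|\phi(x+l)+\phi(x-l)-2\phi(x)|\le2\kappa\|l\|_{-1}^2,\quad x,l\in H.
\end{align}

\textit{Step 3: the gradient.}
Fix $x$. The two functions $l\mapsto\kappa\|l\|_{-1}^2\pm[\phi(x+l)-\phi(x)]$ are continuous, and they are midpoint convex by \eqref{second}. So they are convex and have subgradients $p_\pm\in H$ at $l=0$:
\[
\kappa\|l\|_{-1}^2\pm[\phi(x+l)-\phi(x)]\ge\langle p_\pm,l\rangle,\quad l\in H.
\]
Adding the two inequalities and letting $l\to0$ along each ray shows that $p_-=-p_+$. This proves differentiability and \eqref{phi2}, with $D\phi(x)=p_+$. The second inequality in \eqref{phi1} now follows from the first by duality.

Finally, let $\mathcal E(x,l):=\phi(x+l)-\phi(x)-\langle D\phi(x),l\rangle$. For $y\in H$, \eqref{phi2} gives
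\[
\langle D\phi(x+l)-D\phi(x),y\rangle=\mathcal E(x,l+y)-\mathcal E(x,l)-\mathcal E(x+l,y)\le C\big(\|l\|_{-1}^2+\|y\|^2\big).
\]
Taking the supremum over $\|y\|=\|l\|_{-1}$ proves \eqref{phi3}.
\end{proof}

\section{Proofs of Propositions in Section \ref{mainresult}}\label{secprop}
We treat the one-step error, the remainder and the martingale in turn.

\subsection{Proof of Proposition \ref{proplocal}}
\begin{proof}
Fix $x\in H_N$, and write $X(s):=X(s,x)$, $y(s):=\E X(s)$ and $\eta:=\eta(x)$. By \eqref{poisson} and \eqref{defR},
\begin{align}\label{Rsplit}
R(x)=\int_0^\tau\big[h(x)-\E h(X(s))\big]\dd s+\big[\E\phi(X(\tau))-\E\phi(a(x)+\zeta_0)\big].
\end{align}
Step 1 bounds the integral. Steps 2--4 bound the last bracket through the successive replacements
\[
X(\tau)\ \longrightarrow\ y(\tau)+O(\tau)\ \longrightarrow\ a(x)+O(\tau)\ \longrightarrow\ a(x)+\zeta_0.
\]

\textit{Step 1: mean and variance over one step.}
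Let $s\le\tau$, and let $\tilde u$ be the deterministic solution of $\tilde u=S(\cdot)x+S*F(\tilde u)$. By \eqref{stab} with $v=O$ and \eqref{Obound},
\begin{align}\label{var}
\E\|X(s)-y(s)\|^2\le\E\|X(s)-\tilde u(s)\|^2\le C\tau^\beta.
\end{align}
Taking expectations in \eqref{mild} and using Proposition \ref{propexact}, we get
\[
\|y(s)-x\|\le\|(\Id-S(s))x\|+C\tau(1+\|x\|)\le C\eta.
\]
Now expand $h$ and $F$ at $y(s)$. The linear terms have mean zero, and both maps are Lipschitz. Hence
\begin{align}\label{mean}
|\E h(X(s))-h(x)|+\|\E F(X(s))-F(x)\|_{-2\sigma}
&\le C\E\|X(s)-y(s)\|^2+C\|y(s)-x\|\notag\\
&\le C\eta.
\end{align}
In particular, the integral in \eqref{Rsplit} is at most $C\tau\eta$ in absolute value.

\textit{Step 2: the fluctuation of the drift.}
We have $X(\tau)=y(\tau)+O(\tau)+U$, where
\[
U:=\int_0^\tau S(\tau-s)\big[F(X(s))-\E F(X(s))\big]\dd s.
\]
Here $\E U=0$, and $\E\|U\|^2\le C\tau^{2+\beta}$ by \eqref{var} and the Lipschitz continuity of $F$. By \eqref{phi2} and \eqref{phi3},
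\[
\big|\phi(X(\tau))-\phi(y(\tau)+O(\tau))-\langle D\phi(y(\tau)),U\rangle\big|\le C\|U\|\big(\|U\|+\|O(\tau)\|\big).
\]
The vector $D\phi(y(\tau))$ is deterministic, so the inner product has mean zero. The Cauchy--Schwarz inequality and \eqref{Obound} give
\[
|\E\phi(X(\tau))-\E\phi(y(\tau)+O(\tau))|\le C\tau^{1+\beta}\le C\tau\eta.
\]

\textit{Step 3: the mean of the drift.}
Since $x\in H_N$,
\[
y(\tau)-a(x)=\int_0^\tau S(\tau-s)\big[\E F(X(s))-F(x)\big]\dd s+\int_0^\tau\big(S(s)-S(\tau)P^N\big)F(x)\dd s.
\]
By \eqref{mean} and \eqref{sg2}, $\|y(\tau)-a(x)\|_{-2\sigma}\le C\tau\eta$. Thus \eqref{phi1} gives
\[
|\E\phi(y(\tau)+O(\tau))-\E\phi(a(x)+O(\tau))|\le C\tau\eta.
\]

\textit{Step 4: the noise.}
Both $O(\tau)$ and $\zeta_0$ have independent centered Gaussian coordinates. The variance of the $j$th coordinate of $O(\tau)$ exceeds that of $\zeta_0$ by
\[
b_j:=q_j\int_0^\tau\big(e^{-2\lambda_js}-e^{-2\lambda_j\tau}\mathbf 1_{\{j\le N\}}\big)\dd s.
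\]
The integrand lies in $[0,1]$. It is at most $2\lambda_j\tau$ if $j\le N$, while $\lambda_jN^{-2}\ge1$ if $j>N$. In both cases,
\[
0\le b_j\le q_j\tau\min\{1,2\lambda_j\delta\}\le2q_j\tau(\lambda_j\delta)^\beta.
\]
Let $\xi$ be independent of $\zeta_0$, with independent $\mathcal N(0,b_j)$ coordinates. It takes values in $H$, because $\sum_jb_j\le\E\|O(\tau)\|^2$. Then $O(\tau)$ has the law of $\zeta_0+\xi$, and $\E\langle D\phi(a(x)+\zeta_0),\xi\rangle=0$. By \eqref{phi2} and Assumption \ref{assQ},
\[
|\E\phi(a(x)+O(\tau))-\E\phi(a(x)+\zeta_0)|\le C\E\|\xi\|_{-1}^2=C\sum_{j\ge1}\frac{b_j}{\lambda_j}\le C\tau\delta^\beta.
\]
Inserting the four bounds into \eqref{Rsplit} proves the proposition.
\end{proof}

\subsection{Proof of Proposition \ref{proprem}}
\begin{proof}
By \eqref{phi1} and Proposition \ref{propfull}, $\E|\phi(X^N_m)-\phi(0)|\le C$. Next, $\zeta_k$ is Gaussian with $\E\|\zeta_k\|_{-1}^2\le\tau\sum_jq_j/\lambda_j$. So \eqref{phi2} gives
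\[
\E\bar\rho_k^2\le\E\rho_k^2\le C\E\|\zeta_k\|_{-1}^4\le C\tau^2.
\]
The $\bar\rho_k$ are martingale differences, hence $\E|\sum_{k<m}\bar\rho_k|^2\le Cm\tau^2=CT\tau$. Together with Proposition \ref{proplocal}, this yields
\[
\E|\mathcal R_\tau|\le\frac C{\sqrt T}+C\sqrt\tau+C\sqrt T\,\sup_{k\ge0}\E\eta(X^N_k).
\]
The supremum is $o(\tau^{\frac\beta2})$ by \eqref{small} and Proposition \ref{propfull}. Since $\tau^\beta T\to1$, all three terms tend to zero.
\end{proof}

\subsection{Proof of Proposition \ref{propmart}}
\begin{proof}
Given $\mathcal F_{t_k}$, the variable $Z_k$ is centered Gaussian with variance $\tau g_k$, where
\[
g_k:=\big\|Q^{\frac12}S(\tau)P^ND\phi(a(X^N_k))\big\|^2\le C
\]
by \eqref{phi1}. Put $\Sigma_\tau:=\frac1m\sum_{k=0}^{m-1}g_k$.

\textit{Step 1: convergence of $\Sigma_\tau$.}
We have $\E\mathcal M_\tau^2=\E\Sigma_\tau\le C$. Hence \eqref{decompose} and Proposition \ref{proprem} already show that
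\begin{align}\label{lln}
\E|\Pi^N_\tau(h)-\pi(h)|\to0\quad\text{for every }h\in\mathcal C^{1,1}.
\end{align}
We extend this to $f$ by smoothing. By Lemma \ref{lemphi}, $f$ is bounded and $|f(x)-f(y)|\le C\|x-y\|_{-1}$. Let $G_n$ be a standard normal vector in $H_n$, and put $f_n(x):=\E f(P^nx+n^{-1}G_n)$. This is a Gaussian convolution of a bounded function of $n$ variables, so $f_n\in\mathcal C^{1,1}$. Since $\|x-P^nx\|_{-1}\le n^{-1}\|x\|$ and $\E\|G_n\|_{-1}^2\le\sum_j\lambda_j^{-1}<\infty$,
\[
|f_n(x)-f(x)|\le Cn^{-1}(1+\|x\|),
\]
with $C$ independent of $n$. Apply \eqref{lln} to $f_n$, and use the first moment bounds of Propositions \ref{propexact} and \ref{propfull}. This gives $\limsup_{\tau\to0}\E|\Pi^N_\tau(f)-\pi(f)|\le C/n$ for every $n$, so \eqref{lln} holds for $f$.

Furthermore, by \eqref{sg2}, \eqref{phi1} and \eqref{phi3},
\begin{align*}
|g_k-f(X^N_k)|&\le C\big\|(\Id-S(\tau)P^N)D\phi(a(X^N_k))\big\|+C\|a(X^N_k)-X^N_k\|_{-1}\\
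&\le C\delta^\sigma+C\delta^{\frac12}(1+\|X^N_k\|).
\end{align*}
Therefore $\E|\Sigma_\tau-\Pi^N_\tau(f)|\to0$, and so $\E|\Sigma_\tau-\pi(f)|\to0$.

\textit{Step 2: the characteristic function.}
Fix $\theta\in\mathbb R$. Each factor $\exp\{-\mathrm i\theta T^{-\frac12}Z_k+\frac{\theta^2}{2m}g_k\}$ is bounded and $\mathcal F_{t_{k+1}}$-measurable, and it has conditional mean one given $\mathcal F_{t_k}$. By successive conditioning, $\E\exp\{\mathrm i\theta\mathcal M_\tau+\frac{\theta^2}2\Sigma_\tau\}=1$. Since $0\le\Sigma_\tau\le C$, Step 1 gives
\[
\Big|e^{\frac{\theta^2}2\pi(f)}\,\E e^{\mathrm i\theta\mathcal M_\tau}-1\Big|\le\E\Big|e^{\frac{\theta^2}2\pi(f)}-e^{\frac{\theta^2}2\Sigma_\tau}\Big|\to0.
\]
The proposition follows from L\'evy's continuity theorem.
\end{proof}

\section{Appendix}
It remains to prove the two propositions of Section \ref{pre}. From the later sections we use only the deterministic Lemma \ref{lemstab}.

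\subsection{Proof of Proposition \ref{propexact}}
\begin{proof}
Apply \eqref{stab} to $u=X(\cdot,x)$ and $\tilde u=0$, for which $\tilde w=-S*F(0)$. With \eqref{Obound}, this gives the moment bound. Applied to two solutions, \eqref{stab} gives
\begin{align}\label{sync}
\|X(t,x)-X(t,y)\|\le Ce^{-ct}\|x-y\|,
\end{align}
because $c<\lambda_1$. Let $\mu_t$ be the law of $X(t,0)$, and let $\mathcal W_1$ be the $1$-Wasserstein distance. By the Markov property and \eqref{sync},
\[
\mathcal W_1(\mu_{t+s},\mu_t)\le Ce^{-ct}\,\E\|X(s,0)\|\le Ce^{-ct},\quad s,t\ge0.
\]
The probability measures with finite first moment are complete for $\mathcal W_1$. So $\mu_t$ has a limit $\pi$ in this space, and $\mathcal W_1(\mu_t,\pi)\le Ce^{-ct}$. Together with \eqref{sync}, this proves the estimate for Lipschitz $h$. By \eqref{sync} the transition semigroup is continuous for $\mathcal W_1$, so $\pi$ is invariant. It is the only invariant measure, since $X(t,x)$ converges in law to $\pi$ for every $x$.
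\end{proof}

\subsection{Proof of Proposition \ref{propfull}}
\begin{proof}
Define $V_0:=0$, $V_{k+1}:=S(\tau)V_k+\zeta_k$ and $Y_k:=X^N_k-V_k$. Then
\[
\E\langle V_k,e_j\rangle^2\le q_j\tau\sum_{i\ge1}e^{-2\lambda_jt_i}\le\frac{q_j}{2\lambda_j}.
\]
Hence $\sup_k\E\|V_k\|^2\le C$, and
\[
\tau^{-\beta}\sup_{k\ge0}\E\|(\Id-S(\tau))V_k\|^2\le\sum_{j\ge1}q_j\lambda_j^{\beta-1}\,\frac{(1-e^{-\lambda_j\tau})^2}{(\lambda_j\tau)^\beta}.
\]
The fraction is at most $\min\{1,(\lambda_j\tau)^{2-\beta}\}$, so the sum tends to zero by dominated convergence. This proves both assertions for $V_k$.

Next, $Y_{k+1}=a(X^N_k)-a(V_k)+\tau S(\tau)P^NF(V_k)$. By \eqref{acontract}, $\E\|Y_{k+1}\|\le e^{-c\tau}\E\|Y_k\|+C\tau$. As $Y_0=0$, it follows that $\sup_k\E\|X^N_k\|\le C$. We also have $Y_k=\tau\sum_{i=1}^kS(t_i)P^NF(X^N_{k-i})$, so \eqref{sg1} gives
\[
\E\|Y_k\|_{2\sigma}\le C\tau\sum_{i\ge1}t_i^{-\sigma}e^{-\frac{\lambda_1}2t_i}\le C.
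\]
Since $Y_k\in H_N$, \eqref{sg2} and \eqref{small} yield $\sup_k\E\|(\Id-S(\tau))Y_k\|\le C\delta^\sigma=o(\tau^{\frac\beta2})$.
\end{proof}

\end{document}
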